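\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}

\title[Ramanujan's two claims on page 336]{Ramanujan's Two Claims on Page 336, Corrected for Every Complex $s$, and a Converse Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Page 336 of Ramanujan's lost notebook carries two false identities involving $\sigma_s(n)$. Berndt, Dixit, Roy, and Zaharescu corrected the first, for $\Re s>0$ and $x>0$, by trading one of its two series for two sums of ${}_3F_2$-functions. We prove a correction, valid for every complex $s$ and for $\Re x>0$, which keeps both of Ramanujan's series and adds a single integral. We then find all pairs of arithmetic functions of polynomial growth for which the claim can be corrected by a term that continues, with polynomial growth, past the imaginary axis. It follows that the integral can be removed only for odd integers $s$, and that the sign chosen by Ramanujan is wrong for every non-zero function of this class. Lastly, we find all points at which the series in the second claim is Abel summable, and prove a correct form of that claim at each of them.
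\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma_s(n)=\sum_{d\mid n}d^s$. Series in which $\sigma_s(n)$ multiplies an exponential or trigonometric function of $\sqrt{nx}$ have been used in divisor problems since the work of Vorono\"{\i} and Hardy. One of them occurs on page 336 of Ramanujan's lost notebook \cite{lnb}. In all that follows,
\[
\sigma=\Re s,\qquad \nu=s+\tfrac12,\qquad k=s+1,\qquad e(z)=e^{2\pi iz},
\]
and powers take their principal values. Put
\[
r_\nu(x,n)=\frac{(x-in)^{-\nu}-(x+in)^{-\nu}}{2i},\qquad
S_a(x)=\sum_{n=1}^\infty\frac{a(n)}{\sqrt n}e^{-2\pi\sqrt{2nx}}\sin\Big(\frac\pi4+2\pi\sqrt{2nx}\Big),
\]
and write $S(s,x)$ for $S_a(x)$ when $a=\sigma_s$. Ramanujan's first claim reads as follows.

\emph{If $R(s,x)=\sum_{n\ge1}\sigma_s(n)r_\nu(x,n)$, then}
\begin{multline}\label{claim}
\G(\nu)\bigg\{\frac{\zeta(1-s)}{(s-\frac12)x^{s-1/2}}+\frac{\zeta(-s)\tan\frac12\pi s}{2x^{\nu}}+R(s,x)\bigg\}\\
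=(2\pi)^s\bigg\{\frac{\zeta(1-s)}{2\sqrt{\pi x}}-2\pi\sqrt{\pi x}\,\zeta(-s)\tan\tfrac12\pi s+\sqrt\pi\,S(s,x)\bigg\}.
\end{multline}

The series on the left diverges in general; see \cite{bclz}. B.~C.~Berndt, A.~Dixit, A.~Roy, and A.~Zaharescu \cite[Theorem 1.1]{bdrz} therefore set it aside. For $\sigma>0$ and $x>0$, with $\sigma<\frac12$ if $x$ is an integer, they expressed $S(s,x)$ through a sum over $n<x$ and a different sum over $n\ge x$, each containing a ${}_3F_2$. They also assigned a value to $R(s,x)$ by analytic continuation \cite[Section 9]{bdrz}, but did not relate it to $S(s,x)$. We know of no later improvement of their theorem.

We begin with a definition of $R(s,x)$ for all $s$. For $n>|x|$,
\[
r_\nu(x,n)=\sum_{j=0}^\infty\frac{c_jx^j}{n^{\nu+j}},\qquad c_j=\frac{(-1)^j(\nu)_j}{j!}\sin\frac{\pi(\nu+j)}2 ,
\]
where $(\nu)_j$ is the rising factorial. For $\Re x>0$ and any integer $J>\max(\frac12,\frac12-\sigma)$, let
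\begin{equation}\label{Rdef}
R(s,x)=\sum_{n=1}^\infty\sigma_s(n)\bigg\{r_\nu(x,n)-\sum_{j<J}\frac{c_jx^j}{n^{\nu+j}}\bigg\}+\sum_{j<J}c_j\zeta(\nu+j)\zeta(j+\tfrac12)x^j .
\end{equation}
The series converges absolutely, and $R(s,x)$ is independent of $J$ and meromorphic in $s$. For $\sigma>0$, $s\ne\frac12$, it is the value at $w=0$ of the continuation of $\sum\sigma_s(n)r_\nu(x,n)n^{-w}$, as in \cite{bdrz}. For $s=\frac32,\frac72,\frac{11}2,\dots$ we have $c_0=0$. At these points, which were overlooked in \cite{bdrz}, Ramanujan's series actually converges, and \eqref{Rdef} is its sum.

Let $\zeta(\nu,y)$ be the Hurwitz zeta function and $B_m$ the $m$th Bernoulli number, and set
\[
Z_M(y)=\G(\nu)\Big\{\zeta(\nu,y)-\tfrac12y^{-\nu}\Big\}-\sum_{m=0}^{M-1}\frac{B_{2m}}{(2m)!}\frac{\G(\nu+2m-1)}{y^{\nu+2m-1}} .
\]

\begin{theorem}\label{main}
Let $s\in\C$ and $\Re x>0$, and let $M\ge0$ be any integer with $\sigma>1-2M$. Then
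\begin{align}\label{maineq}
\G(\nu)R(s,x)+(2\pi)^s\sqrt\pi\,S(s,x)
&=(2\pi)^{s+1}\sqrt{\pi x}\,\zeta(-s)\cot\tfrac12\pi s\notag\\
&\quad+\sum_{m=0}^{M-1}\frac{(-1)^mB_{2m}}{(2m)!}\frac{\G(\nu+2m-1)\zeta(1-s-2m)}{x^{\nu+2m-1}}\notag\\
&\quad+2\cos\tfrac12\pi s\int_0^\infty\frac{Z_M(x/t)}{\sqrt t\,(e^{2\pi t}-1)}\,dt .
\end{align}
\end{theorem}

Identities are understood between meromorphic functions of $s$. Single terms of \eqref{maineq} can have poles only at $s=\frac12-j$ and $s=-2j$, $j=0,1,2,\dots$, and there the polar parts cancel. In the strip relevant to the extended divisor problem, all four of Ramanujan's elementary terms can be made to appear.

\begin{corollary}\label{strip}
For $-1<\sigma<1$ and $\Re x>0$,
\begin{align*}
&\G(\nu)\bigg\{-\frac{\zeta(1-s)}{(s-\frac12)x^{s-1/2}}+\frac{\zeta(-s)\cot\frac12\pi s}{2x^{\nu}}+R(s,x)\bigg\}\\
&\quad+(2\pi)^s\bigg\{-\frac{\zeta(1-s)}{2\sqrt{\pi x}}-2\pi\sqrt{\pi x}\,\zeta(-s)\cot\tfrac12\pi s+\sqrt\pi\,S(s,x)\bigg\}\\
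&=2\G(\nu)\cos\tfrac12\pi s\int_0^\infty\bigg\{\zeta\Big(\nu,1+\frac xt\Big)-\frac{(x/t)^{1-\nu}}{\nu-1}\bigg\}\bigg\{\frac1{e^{2\pi t}-1}-\frac1{2\pi t}\bigg\}\frac{dt}{\sqrt t}.
\end{align*}
\end{corollary}

For odd $s$ the integral drops out. This case is governed by Hecke's functional equation, for which such identities go back to K.~Chandrasekharan and R.~Narasimhan \cite{cn}; see also \cite{bdgz}. For general $s$, the Lambert series $\sum\sigma_s(n)e^{-ny}$ has been transformed by S.~Bettin and J.~B.~Conrey \cite{bc} and by Dixit, A.~Kesarwani, and R.~Kumar \cite{dkk}.

Corollary \ref{strip} departs from \eqref{claim} in two essential ways: it contains an integral, and the two series stand on the same side. Could another summation method, another correction term, or other coefficients avoid this? To make the question precise, call a function on $(0,\infty)$ \emph{elementary} if it is a finite linear combination of functions $x^\lambda\log^jx$. Call it \emph{tame} if it continues holomorphically to some sector $|\arg x|<\frac12\pi+\delta$ and is $O(|x|^A+|x|^{-A})$ there for some $A$. A tame term cannot absorb the singularities of $r_\nu(x,n)$ at $x=\pm in$.

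For sequences $a(n)$, $b(n)$ of polynomial growth and a large integer $N$, put
\[
\Delta_N(x)=\G(\nu+N)\sum_{n=1}^\infty b(n)r_{\nu+N}(x,n)-(2\pi)^s\sqrt\pi\,(-1)^NS_a^{(N)}(x).
\]
This is what $N$ termwise applications of $-d/dx$ make of the difference of the two series in \eqref{claim}, with coefficients $b(n)$ on the left and $a(n)$ on the right. Both series now converge. Whether $\Delta_N$ is tame, or elementary, does not depend on $N$.

All modular forms below are on $SL_2(\Z)$. If $s$ is not an odd integer, let $\mathcal C_s$ be the space of sequences $(a(n))_{n\ge1}$ that occur in Maass cusp forms
\[
\sqrt y\sum_{n\ne0}a(n)|n|^{-s/2}K_{s/2}(2\pi|n|y)e(nx),
\]
and let $\mathcal C_s^-$ be the subspace that comes from odd forms. These spaces are zero unless $s$ is purely imaginary. If $s$ is an odd integer, let $\mathcal C_s$ consist of the sequences for which $\sum a(n)n^{(|s|-s)/2}e(nz)$ is a holomorphic cusp form of weight $|s|+1$.

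\begin{theorem}\label{converse}
Let $s\in\C$, and let $a(n)$ and $b(n)$ have polynomial growth. Then $\Delta_N$ is tame if and only if
\[
b=-a\qquad\text{and}\qquad a\in\C\sigma_s+\mathcal C_s .
\]
It is elementary if and only if, in addition, $s$ is an odd integer or $a\in\mathcal C_s^-$.
\end{theorem}

Thus \eqref{claim}, in which $b=a$, is false for every $s$ under every interpretation that permits termwise differentiation. It remains false if its elementary terms are altered, or if $\sigma_s(n)$ is replaced by any non-zero sequence of polynomial growth. If $s$ is not odd, then no choice of $b$ removes the integral from \eqref{maineq}. If also $\sigma\neq0$, then the multiples of $\sigma_s(n)$ are the only sequences that admit a tame correction at all. The proof reduces the problem to the three-term equation of J.~Lewis and D.~Zagier \cite{lz} and then uses their methods.

Ramanujan's second claim is that
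\[
\alpha^{(s+1)/2}\bigg\{\frac{\zeta(1-s)}\alpha+\frac12\zeta(-s)\tan\tfrac12\pi s+\sum_{n=1}^\infty\sigma_s(n)\sin n\alpha\bigg\}
\]
is unchanged when $\alpha$ is replaced by $\beta=4\pi^2/\alpha$. Whether it has a correct version is left open in \cite[Section 17]{bdrz}. Define the Abel sum
\[
A_s(\alpha)=\lim_{y\to0+}\sum_{n=1}^\infty\sigma_s(n)e^{-ny}\sin n\alpha ,
\]
and let $\zeta_2(w;\omega_1,\omega_2)$ be the meromorphic continuation of Barnes's double zeta function $\sum_{m,n\ge1}(m\omega_1+n\omega_2)^{-w}$.

\begin{theorem}\label{second}
Let $s\in\C$ and $\alpha,\beta>0$, with $\alpha\beta=4\pi^2$. Then $A_s(\alpha)$ exists if and only if either $\alpha/2\pi$ is rational, or the denominators $q_j$ of its continued fraction convergents make
\begin{equation}\label{crit}
\sum_j(-1)^jq_j^{\,s}q_{j+1}
\end{equation}
converge; the latter requires $\sigma<-1$. In both cases $A_s(\beta)$ exists too, and
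\begin{multline}\label{secondeq}
\alpha^{(s+1)/2}\big\{\tfrac12\zeta(-s)\cot\tfrac12\pi s+A_s(\alpha)\big\}+\beta^{(s+1)/2}\big\{\tfrac12\zeta(-s)\cot\tfrac12\pi s+A_s(\beta)\big\}\\
=2\cos\tfrac12\pi s\;\G(s+1)\,\zeta_2\big(s+1;\sqrt\alpha,\sqrt\beta\big)-E .
\end{multline}
Here $E=s\zeta(1-s)(2\pi pq)^{(s-1)/2}$ if $\alpha/2\pi=p/q$ in lowest terms, and $E=0$ if $\alpha/2\pi$ is irrational.
\end{theorem}

At rational points, \eqref{secondeq} is a form of the reciprocity law in \cite[Theorem 4]{bc}. At irrational points, Ramanujan's series is formally $\frac12\sum d^s\cot\frac12d\alpha$. Such cotangent series were linked to the double zeta function by Hardy and Littlewood \cite{hl}, and T.~Rivoal \cite{riv} gave continued fraction criteria for their convergence. For $\sigma<-1$, Bettin and S.~Drappeau \cite{bd} extended the rational values to almost every real point. What Theorem \ref{second} adds is the exact set of Abel summability for every complex $s$, together with the identity on all of that set.

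Section \ref{prelim} collects known facts, and Section \ref{pmain} proves Theorem \ref{main} and Corollary \ref{strip}. Section \ref{coal} replaces the two sums of \cite{bdrz} by one. Sections \ref{pconv} and \ref{plem} prove Theorem \ref{converse}, and Section \ref{psec} proves Theorem \ref{second}.

\section{Preliminary Results}\label{prelim}

We write $\int_{(c)}$ for an integral upward along the vertical line with real part $c$. The functional equation of $\zeta$ gives
\begin{equation}\label{bose}
\int_0^\infty\frac{t^{w-1}\,dt}{e^{2\pi t}-1}=\frac{\G(w)\zeta(w)}{(2\pi)^w}=\frac{\zeta(1-w)}{2\cos\frac12\pi w},\qquad\Re w>1 .
\end{equation}
For $x>0$, $|\arg y|<\pi$, and $0<c<\Re\nu$,
\begin{equation}\label{beta}
\frac{\G(\nu)}{(x+y)^{\nu}}=\frac1{2\pi i}\int_{(c)}\G(u)\G(\nu-u)y^{-u}x^{u-\nu}\,du .
\end{equation}
The choices $y=\mp in$ yield
\begin{equation}\label{rmel}
\G(\nu)r_\nu(x,n)=\frac1{2\pi i}\int_{(c)}\G(u)\G(\nu-u)\sin(\tfrac12\pi u)\,n^{-u}x^{u-\nu}\,du .
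\end{equation}

Let $L_a(w)=\sum a(n)n^{-w}$, so that $L_{\sigma_s}(w)=\zeta(w)\zeta(w-s)$. For $a\in\C\sigma_s+\mathcal C_s$, this function has finitely many poles and grows polynomially in vertical strips. The functional equations of Riemann, Hecke, and Maass (for the last, see \cite[Chapter I, Theorem 1]{lz}) take the form
\begin{equation}\label{fe}
L_a(w)=\pi^{-2}(2\pi)^{2w-s}\G(1-w)\G(1+s-w)\Theta(w)L_a(1+s-w).
\end{equation}
Here $\Theta(w)=\sin\frac12\pi w\,\sin\frac12\pi(w-s)$ for $\sigma_s$, for even Maass forms, and for holomorphic forms, while $\Theta(w)=-\cos\frac12\pi w\,\cos\frac12\pi(w-s)$ for odd Maass forms. By Stirling's formula, all Mellin--Barnes integrands below decay exponentially, which justifies our shifts of contour.

We also use three classical facts.

(F1) If $s\ne\pm1$, every $SL_2(\Z)$-invariant eigenfunction of the hyperbolic Laplacian with eigenvalue $\frac14(1-s^2)$ and polynomial growth is a cusp form plus an Eisenstein series. The non-constant Fourier terms of the latter are a fixed multiple of $\sigma_s(|n|)|n|^{-s/2}\sqrt yK_{s/2}(2\pi|n|y)e(nx)$ \cite[Section 3.5]{terras}.

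(F2) A holomorphic cusp form $g$ of weight $k$ vanishes if $\int_0^{i\infty}g(z)z^j\,dz=0$ for all odd $j$ with $0<j<k-2$ (Eichler--Shimura; see \cite[Section 1.1]{kz}).

(F3) For $(p,q)=1$, let $D(w,p/q)=\sum\sigma_s(n)e(np/q)n^{-w}$ be Estermann's function. Then $D(w,p/q)-q^{1+s-2w}\zeta(w)\zeta(w-s)$ is entire and grows polynomially in vertical strips. With $p\bar p\equiv1\pmod q$, we have \cite[Lemma 3.7]{mot}
\begin{multline*}
D(w,p/q)=2(2\pi)^{2w-s-2}q^{1+s-2w}\G(1-w)\G(1+s-w)\\
\times\big\{\cos(\tfrac12\pi s)D(1+s-w,\bar p/q)-\cos(\pi w-\tfrac12\pi s)D(1+s-w,-\bar p/q)\big\}.
\end{multline*}

\section{Proof of Theorem \ref{main}}\label{pmain}

Assume first that $\sigma>1$ and $x>0$. Fix $c$ with $1<c<\sigma$, and put
\[
G(u)=\G(u)\G(\nu-u)\zeta(u)\zeta(u-s)x^{u-\nu}.
\]
Moving the line in \eqref{rmel} to $\Re u=\sigma+\frac54$ subtracts $\G(\nu)c_0n^{-\nu}$ from the left side. On that line we may sum over $n$. By \eqref{Rdef} with $J=1$,
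\[
\G(\nu)R(s,x)=\G(\nu)c_0\zeta(\nu)\zeta(\tfrac12)+\frac1{2\pi i}\int_{(\sigma+5/4)}G(u)\sin\tfrac12\pi u\,du .
\]
Now return to the line $\Re u=c$. The residue at $u=\nu$ cancels the first term. The residue at $u=s+1$ is $-2\sqrt{\pi x}\,\G(s+1)\zeta(s+1)\cos\frac12\pi s$. Hence, by \eqref{bose},
\begin{equation}\label{Rint}
\G(\nu)R(s,x)=(2\pi)^{s+1}\sqrt{\pi x}\,\zeta(-s)\cot\tfrac12\pi s+\frac1{2\pi i}\int_{(c)}G(u)\sin\tfrac12\pi u\,du .
\end{equation}

For the other series we start, as in \cite[Section 3]{bdrz}, from the Mellin transform of the exponential function. For large $c'$,
\begin{equation}\label{Smel}
S_a(x)=\frac1{2\pi i}\int_{(c')}2(4\pi)^{1-2w}\G(2w-1)\sin(\tfrac12\pi w)L_a(w)x^{1/2-w}\,dw .
\end{equation}
The duplication and reflection formulas give
\[
\G(2w-1)\G(1-w)\sin\tfrac12\pi w=\frac{2^{2w-3}\sqrt\pi\,\G(w-\frac12)}{\cos\frac12\pi w}.
\]
Insert \eqref{fe} and put $u=1+s-w$. For large $c''$ we obtain
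\begin{equation}\label{Sgen}
(2\pi)^s\sqrt\pi\,S_a(x)=\frac1{2\pi i}\int_{(-c'')}\G(u)\G(\nu-u)L_a(u)\frac{\Theta(1+s-u)}{\sin\frac12\pi(u-s)}x^{u-\nu}\,du .
\end{equation}
The link with \eqref{Rint} is the trigonometric identity
\begin{equation}\label{trig}
\frac{\Theta(1+s-u)}{\sin\frac12\pi(u-s)}=\frac{\varepsilon\cos\frac12\pi s}{\sin\frac12\pi(u-s)}-\sin\tfrac12\pi u ,
\end{equation}
where $\varepsilon=0$ for odd Maass forms and $\varepsilon=1$ in the other cases.

Take $a=\sigma_s$. The integrand of \eqref{Sgen} is then $G(u)\cos\frac12\pi u\,\cot\frac12\pi(u-s)$. Its form in \eqref{Smel} shows that its only pole with $\Re u\le c$ is $u=0$, where the residue is $\frac12\G(\nu)\zeta(-s)x^{-\nu}\cot\frac12\pi s$. Move the line to $\Re u=c$ and add \eqref{Rint}. By \eqref{trig}, the left side of \eqref{maineq} equals
\begin{equation}\label{sum}
\Big\{(2\pi)^{s+1}\sqrt{\pi x}-\frac{\G(\nu)}{2x^\nu}\Big\}\zeta(-s)\cot\tfrac12\pi s+\frac{\cos\frac12\pi s}{2\pi i}\int_{(c)}\frac{G(u)\,du}{\sin\frac12\pi(u-s)} .
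\end{equation}
Since $c<\sigma$, \eqref{bose} gives
\[
\frac{\zeta(u-s)}{\sin\frac12\pi(u-s)}=2\int_0^\infty\frac{t^{s-u}\,dt}{e^{2\pi t}-1}.
\]
Since $c>1$, we may also expand $\zeta(u)$. By absolute convergence and \eqref{beta},
\begin{align*}
\frac1{2\pi i}\int_{(c)}\frac{G(u)\,du}{\sin\frac12\pi(u-s)}
&=2\int_0^\infty\sum_{m=1}^\infty\frac{\G(\nu)}{(x+mt)^\nu}\frac{t^s\,dt}{e^{2\pi t}-1}\\
&=2\int_0^\infty\frac{Z_0(x/t)-\frac12\G(\nu)(t/x)^\nu}{\sqrt t\,(e^{2\pi t}-1)}\,dt .
\end{align*}
By \eqref{bose} again,
\begin{equation}\label{half}
2\cos\tfrac12\pi s\int_0^\infty\frac{\frac12\G(\nu)(t/x)^\nu}{\sqrt t\,(e^{2\pi t}-1)}\,dt=-\frac{\G(\nu)}{2x^\nu}\zeta(-s)\cot\tfrac12\pi s .
\end{equation}
Substitution in \eqref{sum} proves \eqref{maineq} for $M=0$. For general $M$, still with $\sigma>1$, it follows from
\[
2\cos\tfrac12\pi s\int_0^\infty\frac{t^{s+2m-1}\,dt}{e^{2\pi t}-1}=(-1)^m\zeta(1-s-2m).
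\]

Next, for $\Re\nu>1-2M$ and $\Re y>0$,
\[
Z_M(y)=\int_0^\infty v^{\nu-1}e^{-yv}\bigg\{\frac12\coth\frac v2-\sum_{m=0}^{M-1}\frac{B_{2m}v^{2m-1}}{(2m)!}\bigg\}\,dv .
\]
The expression in braces is $O(v^{2M-1}(1+v))$. So $Z_M(x/t)\ll t^{\sigma+2M-1/2}(1+t)$, locally uniformly in $s$ and $x$, and the integral in \eqref{maineq} is holomorphic for $\sigma>1-2M$ and $\Re x>0$. The series $S(s,x)$ is holomorphic for $s\in\C$ and $\Re x>0$. Analytic continuation finishes the proof. \qed

\begin{proof}[Proof of Corollary \ref{strip}]
Let $0<\sigma<1$, and put
\[
Z(y)=\G(\nu)\Big\{\zeta(\nu,1+y)-\frac{y^{1-\nu}}{\nu-1}\Big\}=\int_0^\infty v^{\nu-1}e^{-yv}\Big(\frac1{e^v-1}-\frac1v\Big)dv .
\]
Then $Z_1(y)=Z(y)+\frac12\G(\nu)y^{-\nu}$. Integrating first in $t$, we find that
\[
2\cos\tfrac12\pi s\int_0^\infty\frac{Z(x/t)}{2\pi t^{3/2}}\,dt=\frac{\G(s)\zeta(s)\cos\frac12\pi s}{\sqrt{\pi x}}=\frac{(2\pi)^s\zeta(1-s)}{2\sqrt{\pi x}} .
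\]
Combine this with \eqref{half} and the case $M=1$ of \eqref{maineq}. The resulting integrand is $O(t^\sigma)$ at $0$ and $O(t^{-3/2}+t^{\sigma-2})$ at $\infty$, so the identity continues to $-1<\sigma<1$.
\end{proof}

\section{Coalescence}\label{coal}

In \cite[Section 5]{bdrz}, the sums over $n<x$ and $n\ge x$ are merged when $s=\frac12,\frac52,\frac92,\dots$. Identity \eqref{trig} merges them in the whole range of \cite[Theorem 1.1]{bdrz}, with no extra condition at integers $x$.

\begin{corollary}
For $\sigma>0$ and $\Re x>0$,
\begin{align*}
S(s,x)&=\frac{\zeta(1-s)}{2\pi\sqrt x}+\frac{\zeta(\frac12)\zeta(\frac12-s)}{\sqrt2}-\frac{\G(\nu)\zeta(-s)\cot\frac12\pi s}{2(2\pi)^s\sqrt\pi\,x^\nu}\\
&\quad+\frac{\G(\nu)}{(2\pi)^s\sqrt\pi}\sum_{n=1}^\infty\sigma_s(n)\bigg\{\frac{2\cos\frac12\pi s}{\pi n^s}\int_0^\infty\frac{t^{s+1}\,dt}{(t^2+n^2)(x+t)^\nu}\\
&\hspace{13em}-r_\nu(x,n)-\frac{\cos\frac12\pi\nu}{n^\nu}\bigg\}.
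\end{align*}
\end{corollary}

\begin{proof}
Move the line in \eqref{Sgen}, which holds for $\Re x>0$, to $\Re u=\sigma+\frac54$. The poles at $u=s$, $\nu$, and $0$ give the first three terms. Expand $\zeta(u)\zeta(u-s)$ and move the $n$th integral back to $\Re u=\sigma+\frac14$; this produces $-\G(\nu)n^{-\nu}\cos\frac12\pi\nu$. Now apply \eqref{trig}, \eqref{rmel}, \eqref{beta}, and
\[
\frac{n^{-u}}{\sin\frac12\pi(u-s)}=\frac2{\pi n^s}\int_0^\infty\frac{t^{s+1-u}}{t^2+n^2}\,dt .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{converse}}\label{pconv}

We say that a function of $z$ has \emph{moderate growth} if, off the real axis, it is $O((|z|+|\Im z|^{-1})^A)$ for some $A$. The following lemma is proved in the next section.

\begin{lemma}\label{LZ}
Let $F(z)=\sum_{n\ge1}a(n)e(nz)$, where $a(n)$ has polynomial growth. Suppose that $\Psi(z)=F(z)-z^{-k}F(-1/z)$ continues holomorphically, with moderate growth, to a sector $-\delta<\arg z<\pi$, where $0<\delta<\frac12\pi$. Then $a\in\C\sigma_s+\mathcal C_s$.
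\end{lemma}

\subsection{Sufficiency}
Let $b=-a$ and $a=a_++a_-$. Here $a_-$ comes from an odd Maass form, and $a_+$ is the remaining part of $a$, which has $\varepsilon=1$ in \eqref{trig}. Differentiate \eqref{Sgen} $N$ times, and sum \eqref{rmel} with $\nu+N$ in place of $\nu$. Only finitely many poles lie between the two lines of integration, and their residues are elementary. Therefore, up to an elementary function, $-\Delta_N(x)$ equals
\begin{equation}\label{defect}
\frac{\cos\frac12\pi s}{2\pi i}\int_{(d)}\frac{\G(u)\G(\nu+N-u)L_{a_+}(u)}{\sin\frac12\pi(u-s)}x^{u-\nu-N}\,du ,
\end{equation}
where the line is free of poles. The quotient in the integrand is $O(|u|^Ae^{-3\pi|u|/2})$, so $\Delta_N$ is tame.

The function \eqref{defect} is $O(x^{d-\Re\nu-N})$ on all of $(0,\infty)$ for every $d$ in some interval. An elementary function with this property is zero. By the uniqueness of Mellin transforms, $\Delta_N$ is thus elementary exactly when $\cos\frac12\pi s=0$ or $a_+=0$. The last assertion of the theorem will follow from this once necessity is proved.

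\subsection{Necessity}
Assume that $\Delta_N$ is tame in $|\arg x|<\frac12\pi+\delta$, with $\delta$ small. Consider the odd periodic distributions $f_a(u)=\sum a(n)\sin2\pi nu$ and $f_b(u)=\sum b(n)\sin 2\pi nu$, and on $(0,\infty)$ put
\[
\psi(u)=f_b(u)-u^{-k}f_a(1/u).
\]
We first show that $\psi$ is holomorphic in a sector. For a Schwartz function $\varphi$, let
\begin{align*}
\langle U,\varphi\rangle&=\sum_{n\ge1}b(n)\int_0^\infty u^{\nu+N-1}\varphi(u)\sin2\pi nu\,du\\
&\quad-\sum_{n\ge1}a(n)\int_0^\infty t^{-N-1/2}\varphi(1/t)\sin2\pi nt\,dt .
\end{align*}
As $N$ is large, repeated integration by parts shows that $U$ is a tempered distribution. It is supported in $[0,\infty)$ and equals $u^{\nu+N-1}\psi(u)$ on $(0,\infty)$. Using the classical integral
\[
\int_0^\infty t^{-1/2}e^{-2\pi x/t}\sin2\pi nt\,dt=\frac{e^{-2\pi\sqrt{2nx}}}{\sqrt{2n}}\sin\Big(\frac\pi4+2\pi\sqrt{2nx}\Big),
\]
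we find the Laplace transform $\widehat U(x)=\langle U,e^{-2\pi xu}\rangle=(2\pi)^{-\nu-N}\Delta_N(x)$.

Apply Laplace inversion to $(2\pi x)^{-\ell}\widehat U(x)$ with $\ell$ large, bend the contour, and differentiate $\ell$ times. For $u>0$ this gives
\[
U(u)=-i\int\widehat U(x)e^{2\pi xu}\,dx ,
\]
where the path consists of the rays $\arg x=\pm\frac12(\pi+\delta)$, joined by a circular arc across the positive axis. The integral is holomorphic for $|\arg u|<\frac14\delta$. Taking $1/|u|$ as the radius of the arc, we see that in this sector, for some $A$,
\begin{equation}\label{psib}
\psi(u)\ll|u|^A+|u|^{-A}.
\end{equation}

Because $f_a$ is odd and periodic, $f_a(v/(1+v))=-f_a(1/(1+v))$. Hence, for $v>0$,
\begin{align*}
v^{-k}\{\psi(1+1/v)-\psi(1/v)\}&=f_a(v)+(1+v)^{-k}f_a(1/(1+v)),\\
\psi(1+v)&=f_b(v)-(1+v)^{-k}f_a(1/(1+v)).
\end{align*}
On adding, we see that $f_a+f_b$ is holomorphic in the sector and obeys a bound like \eqref{psib}. By Cauchy's estimates, a derivative of high order tends to $0$ as $v\to\infty$. Since $f_a+f_b$ is periodic, that derivative vanishes identically. Therefore $b=-a$.

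Let $F$ and $\Psi$ be as in Lemma \ref{LZ}, and put $\Psi_-(z)=F(-z)-z^{-k}F(1/z)$ for $\Im z<0$. On $(0,\infty)$, the distributional boundary values satisfy
\[
\Psi(u+i0)-\Psi_-(u-i0)=2i\{f_a(u)+u^{-k}f_a(1/u)\}=-2i\psi(u).
\]
Holomorphic functions with equal distributional boundary values continue each other \cite[Section 3.1]{hor}. Thus $\Psi_--2i\psi$ continues $\Psi$ to $-\frac14\delta<\arg z<0$, with moderate growth by \eqref{psib}. Lemma \ref{LZ} completes the proof. \qed

\section{Proof of Lemma \ref{LZ}}\label{plem}

The bootstrapping argument and the periodic function $g$ below are due to Lewis and Zagier \cite[Chapters I and III]{lz}, who also discuss boundary distributions and the non-cuspidal case. Their Theorem 1 assumes $\Re k>0$ and sharper growth conditions, so we give the details.

The periodicity of $F$ and analytic continuation give, in the sector,
\begin{equation}\label{three}
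\Psi(z)=\Psi(z+1)+(z+1)^{-k}\Psi\Big(\frac z{z+1}\Big).
\end{equation}

\subsection{Continuation to the Cut Plane}
Iteration of \eqref{three} writes $\Psi(z)$ as a sum of terms $(a_2z+b_2)^{-k}\Psi(\gamma z)$, where $\gamma z=(a_1z+b_1)/(a_2z+b_2)$ and the $\gamma\in SL_2(\Z)$ are distinct matrices with non-negative entries. Given $z=x+iy$ with $y<0$, expand a term again whenever $|\arg\gamma z|\ge\delta$. Since $|\arg\gamma z|\le|\arg z|$, such a term satisfies
\[
\frac{|y|}{|a_1z+b_1||a_2z+b_2|}=\sin|\arg\gamma z|\ge\frac{|y|}{|z|}\sin\delta .
\]
Also $|a_jz+b_j|\ge\max(a_j,b_j)|y|/(1+|z|)$. Hence the entries of $\gamma$ are $O((1+|z|)^3y^{-2})$, and the process stops after polynomially many steps. Further expansion does not change the resulting sum. The sum therefore continues $\Psi$ to $\C\setminus(-\infty,0]$ with moderate growth, and \eqref{three} persists.

For $\Im z<0$, put $g(z)=\Psi(z)+z^{-k}\Psi(-1/z)$. Applying \eqref{three} at $z$ and at $-1/(z+1)$ gives $g(z+1)=g(z)$. By moderate growth, $g$ is a power series in $e(-z)$ with coefficients of polynomial growth. Directly from the definition,
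\begin{equation}\label{gS}
g(z)-z^{-k}g(-1/z)=(1-e^{\pi ik})\Psi(z).
\end{equation}

\subsection{The Case $k\notin2\Z$}
The periodic distribution
\[
\phi(u)=F(u+i0)-\frac{g(u-i0)}{1-e^{\pi ik}}=\sum_{n\in\Z}a(n)e(nu)
\]
has the given coefficients for $n\ge1$. By \eqref{gS}, $\phi(u)=|u|^{-k}\phi(-1/u)$ for $u>0$, and hence also for $u<0$. So the expressions $|Y|^{-k}\phi(X/Y)$ and $|X|^{-k}\phi(-Y/X)$ patch together to an even distribution $\Phi$ on $\mathbb R^2\setminus\{0\}$, homogeneous of degree $-k$.

This distribution is invariant under $W(X,Y)=(-Y,X)$. Off the line $Y=0$, it is invariant under $T(X,Y)=(X+Y,Y)$. Thus $\Lambda=\Phi\circ TW-\Phi$ is supported on a line. Since $(TW)^3=-1$,
\[
\Lambda+\Lambda\circ TW+\Lambda\circ(TW)^2=0.
\]
The three terms are supported on distinct lines, so $\Lambda=0$. Hence $\Phi$ is invariant under $SL_2(\Z)$.

Let $\rho=\frac12(1-s)$, and let $P(z)$ be half the integral of $\Phi\cdot(y/|X-zY|^2)^\rho$ over the unit circle. The product is homogeneous of degree $-2$, so $P$ is invariant under $SL_2(\Z)$. It is an eigenfunction with eigenvalue $\rho(1-\rho)=\frac14(1-s^2)$, and it has polynomial growth because $\Phi$ has finite order. The $\ell$th derivative of the kernel in $x$ vanishes to order $\ell$ at $Y=0$. For large $\ell$ we may therefore compute in the chart $u=X/Y$ and integrate termwise:
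\begin{align*}
\partial_x^\ell P(z)&=\sum_{n\in\Z}a(n)\int_{-\infty}^\infty e(nu)\,\partial_x^\ell\Big(\frac y{|u-z|^2}\Big)^\rho du\\
&=\frac{2\pi^\rho}{\G(\rho)}\sum_{n\ne0}(2\pi in)^\ell a(n)|n|^{-s/2}\sqrt y\,K_{s/2}(2\pi|n|y)e(nx).
\end{align*}
As $k\notin2\Z$, we have $1/\G(\rho)\ne0$. The conclusion now follows from (F1).

\subsection{The Case $k\in2\Z$}
If $k\le0$, Bol's identity shows that $F^{(1-k)}$ and $\Psi^{(1-k)}$ satisfy the hypothesis with $2-k$ in place of $k$. This replaces $s$ by $-s$ and $a(n)$ by a multiple of $n^{-s}a(n)$, so we may assume that $k\ge2$.

By \eqref{three},
\[
\Psi(z)-\sum_{n=1}^\infty(z+n)^{-k}\Psi\Big(1-\frac1{z+n}\Big)
\]
is periodic. It extends to an entire periodic function of polynomial growth, so it is a constant $c$. Thus $\Psi(z)=c+O(|z|^{1-k})$ for $\Re z\ge0$, $|z|\ge1$. The function $\Psi^*(z)=z^{-k}\Psi(1/z)$ also satisfies \eqref{three}, and so has a similar expansion. Its constant is $-c$, because $\Psi(z)+\Psi^*(-z)=0$ for $\Im z>0$.

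Put $\Psi_0=\Psi-c(1-z^{-k})$. In $\Re z\ge0$, both $\Psi_0$ and $\Psi_0^*$ are $O(|z|^{1-k})$ at $\infty$, and hence $O(1/|z|)$ at $0$. The sum $\Psi_0(z)+\Psi_0^*(-z)$ is $0$ for $\Im z>0$ and is $g(z)$ for $\Im z<0$. With \eqref{gS}, this shows that $g(-z)$ is a cusp form of weight $k$. For $0<j<k-2$, rotation of the paths gives
\[
\int_0^{\pm i\infty}\{\Psi_0(z)+\Psi_0^*(-z)\}z^j\,dz=\int_0^\infty\{\Psi_0(u)-(-1)^j\Psi_0^*(u)\}u^j\,du .
\]
The left side vanishes for the upper sign, and therefore for the lower sign too. By (F2), $g=0$.

The relation $\Psi_0(z)=-\Psi_0^*(-z)$ now continues $\Psi_0$ to $\C\setminus\{0\}$, with the same bounds. By Liouville's theorem, $\Psi_0(z)=c'/z$, and $c'=0$ if $k>2$. For $k>2$, then, $F-c$ is a modular form of weight $k$, as required. For $k=2$, subtracting a suitable multiple of $\sum\sigma_1(n)e(nz)-\frac1{24}$ from $F-c$ leaves a modular form of weight $2$, which is zero. \qed

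\section{The Second Identity on Page 336}\label{psec}

We now prove Theorem \ref{second}. Let $t=\alpha/2\pi$ and $F(z)=\sum\sigma_s(n)e(nz)$. For irrational $t$, let $p_j/q_j$ be its convergents, and put $\epsilon_j=t-p_j/q_j$.

We first recall the period relation of \cite{lz,bc} in a convenient form. For $\sigma>1$, Lipschitz's formula gives
\[
F(z)=\G(k)(2\pi)^{-k}e^{\pi ik/2}\sum_{m\ge1}\sum_{n\in\Z}(mz+n)^{-k}.
\]
In $F(z)-z^{-k}F(-1/z)$, the terms $(mz-n)^{-k}$ with $m,n\ge1$ cancel. What remains of the double sums is $\zeta(k)(z^{-k}-e^{-\pi ik})+(1-e^{-\pi ik})\zeta_2(k;z,1)$. Hence, by \eqref{bose},
\begin{equation}\label{period}
F(z)-z^{-k}F(-1/z)=\tfrac12\zeta(-s)(z^{-k}-1)+i\Omega(z),
\end{equation}
where
\[
\Omega(z)=2\cos\tfrac12\pi s\,\frac{\G(k)}{(2\pi)^k}\zeta_2(k;z,1)-\tfrac12\zeta(-s)(1+z^{-k})\cot\tfrac12\pi s .
\]
The function $\Omega$ is holomorphic for $\Re z>0$ and meromorphic in $s$. So \eqref{period} holds for all $s$, and it shows that $\Omega$ is entire in $s$. After division by $\alpha^{k/2}$, \eqref{secondeq} becomes
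\begin{equation}\label{goal}
A_s(\alpha)+t^{-k}A_s(\beta)=\Omega(t)-\alpha^{-k/2}E .
\end{equation}

\subsection{Rational Points}
Let $t=p/q$. By (F3), the function $\{D(w,t)-D(w,-t)\}/2i$ is entire. Mellin inversion shows that $A_s(\alpha)$ exists and equals its value at $w=0$. This value is $\frac12c_s(p/q)$, where $c_s$ is the cotangent sum of \cite{bc}. In our notation, \cite[Theorem 4]{bc} states that
\[
c_s(p/q)+(q/p)^{k}c_s(q/p)+\frac{s\zeta(1-s)q^s}{\pi p}=2\Omega(p/q),
\]
which is \eqref{goal}.

\subsection{Irrational Points when $\sigma<-1$}
Fix $\eta$ with $0<\eta<-1-\sigma$. Let $\xi\to0$ non-tangentially, that is, with $|\xi|\ll\Im\xi$. Then $|\lambda+\xi|\gg|\lambda|+|\xi|$ for real $\lambda$. We write $\equiv$ for equality up to a function that has a non-tangential limit.

We have $F(z)=\sum_{d\ge1}d^s(\frac i2\cot\pi dz-\frac12)$. If $n_d$ is the integer nearest to $dt$, then $\cot\pi w-1/(\pi w)$ is bounded at the points $w=d(t+\xi)-n_d$. By dominated convergence,
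\[
F(t+\xi)\equiv\frac i{2\pi}\sum_{d=1}^\infty\frac{d^{s-1}}{t-n_d/d+\xi}.
\]
Group the terms according to the reduced fraction $p/q=n_d/d$. It occurs for $d=mq$ with $m<1/(2|qt-p|)$, and the sum of $m^{s-1}$ over this range is $\zeta(1-s)+O(|qt-p|)$. The errors are dominated by $\sum q^\sigma$.

Fractions with $X\le q<2X$ are spaced at least $1/(4X^2)$ apart. Those among them with $|t-p/q|\ge q^{-2-\eta}$ therefore contribute $O(X^{\sigma-1}(X^{2+\eta}+X^2\log2X))$ in absolute value, which is summable over $X=1,2,4,\dots$. By Legendre's criterion, all but finitely many of the remaining fractions are convergents. Hence
\begin{equation}\label{reduce}
F(t+\xi)\equiv\frac{i\zeta(1-s)}{2\pi}\sum_{j\in\mathcal J}u_j\frac{\epsilon_j}{\epsilon_j+\xi},
\end{equation}
where $\mathcal J=\{j:|\epsilon_j|<q_j^{-2-\eta}\}$ and
\[
u_j=q_j^{s-1}/\epsilon_j=(-1)^jq_j^sq_{j+1}+O(q_j^{\sigma+1}).
\]
For $j\notin\mathcal J$ we have $|u_j|\le q_j^{\sigma+1+\eta}$. So \eqref{crit} converges if and only if $\sum_{\mathcal J}u_j$ does.

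For the rest of this subsection, indices lie in $\mathcal J$. Put $\rho_{ij}=\min(|\epsilon_i/\epsilon_j|,|\epsilon_j/\epsilon_i|)$. For $i<j$ we have $|\epsilon_j/\epsilon_i|<2q_j^{-\eta}$. After discarding finitely many indices, we may thus assume that $\sum_{i\ne j}\rho_{ij}\le\frac1{20}$ for all $j$. If $\mathcal J$ is finite or $u_j\to0$, then
\begin{equation}\label{partial}
\sum_ju_j\frac{\epsilon_j}{\epsilon_j\pm\xi}-\sum_{|\epsilon_j|\ge|\xi|}u_j\ll\sum_j|u_j|\min\Big(\Big|\frac\xi{\epsilon_j}\Big|,\Big|\frac{\epsilon_j}\xi\Big|\Big)\longrightarrow0 .
\end{equation}

Suppose that \eqref{crit} converges. By \eqref{reduce} and \eqref{partial}, $F$ has a non-tangential limit at $t$. By \eqref{period}, it has one at $-1/t$, and \eqref{period} holds at $z=t$. The same reasoning for $\bar s$, followed by complex conjugation, gives
\[
F(-t)-t^{-k}F(1/t)=\tfrac12\zeta(-s)(t^{-k}-1)-i\Omega(t).
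\]
Both Abel sums therefore exist, and subtraction yields \eqref{goal} with $E=0$.

Conversely, suppose that $A_s(\alpha)$ exists. We may assume that $\mathcal J$ is infinite. By \eqref{reduce} at $\pm t$, and since $\zeta(1-s)\ne0$, the function
\[
V(y)=\sum_ju_j\frac{\epsilon_j^2}{\epsilon_j^2+y^2}
\]
has a limit as $y\to0+$. In view of \eqref{partial}, it suffices to prove that $u_j\to0$, a simple instance of a high indices theorem. We have
\[
V(y)-V(2y)=\sum_iu_i\,\kappa(y/|\epsilon_i|),\qquad\kappa(r)=\frac{3r^2}{(1+r^2)(1+4r^2)}\le3\min(r^2,r^{-2}),
\]
and $\kappa(1)=\frac3{10}$. The numbers $m_j=\sup_i|u_i|\rho_{ij}$ are finite, because $|u_i\epsilon_i|\le1$. The choice $y=|\epsilon_j|$ gives
\[
|u_j|\le\delta_j+10\sum_{i\ne j}|u_i|\rho_{ij}^2\le\delta_j+\tfrac12m_j,\qquad\text{where }\delta_j\to0 .
\]
From $\rho_{ij}\rho_{jl}\le\rho_{il}$ we get $m_j\rho_{jl}\le m_l$. Multiply the last display by $\rho_{jl}$ and take the supremum over $j$. This gives $|u_l|\le m_l\le2\sup_j\delta_j\rho_{jl}$, which tends to $0$ as $l\to\infty$.

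\subsection{Irrational Points when $\sigma\ge-1$}
The terms of \eqref{crit} now have modulus at least $1$, so we must show that $A_s(\alpha)$ does not exist. For $\Re y>0$, let
\[
\mathcal G(\theta,y)=\sum_{n=1}^\infty\sigma_s(n)n^2e(n\theta)e^{-ny},\qquad\text{so that}\quad\mathcal G(\theta+\lambda,y)=\mathcal G(\theta,y-2\pi i\lambda).
\]
Write $\mathcal G(p/q,y)$ as the Mellin integral of $D(w,p/q)\G(w+2)y^{-w-2}$, and move the line to $\Re w=-\frac32$. On that line $D(w,p/q)\ll(q|w|)^{4+\sigma}$ by (F3). Uniformly in $p/q$, and in any closed subsector of $\Re h>0$, we obtain
\begin{equation}\label{major}
q^{-s-5}\mathcal G(p/q,h/q^2)=\mathcal M(h)+O(|h|^{-1/2}).
\end{equation}
Here
\[
\mathcal M(h)=2\zeta(1-s)h^{-3}+\G(s+3)\zeta(1+s)h^{-3-s}\qquad(s\ne0),
\]
and $\mathcal M(h)=2h^{-3}(\mathrm{const}-\log h)$ if $s=0$. For small $h>0$,
\begin{equation}\label{lower}
|\mathcal M(h)|\gg h^{-3-\max(\sigma,0)} .
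\end{equation}
This is clear if $\sigma\ne0$ or $s=0$. In the remaining case it holds because $|\zeta(1-s)|=|\zeta(1+s)|\ne0$ and $|\G(s+3)|<2$.

Suppose that $B(y)=\sum\sigma_s(n)e^{-ny}\sin n\alpha$ has a limit as $y\to0+$. Abbreviate $p_j,q_j,\epsilon_j$ to $p,q,\epsilon$, and put $\tau=2\pi q^2\epsilon$, so that $0<|\tau|<2\pi$. Define
\begin{equation}\label{H}
H_j(h)=q^{-s-5}\{\mathcal G(t,h/q^2)-\mathcal G(-t,h/q^2)\}=2iq^{-s-1}\frac{d^2}{dh^2}B(h/q^2).
\end{equation}
By \eqref{major}, $H_j(h)$ equals $\mathcal M(h-i\tau)-\mathcal M(h+i\tau)$ with errors $O(|h\mp i\tau|^{-1/2})$. Note that $|q^{-s-1}|\le1$.

\smallskip
\noindent\textbf{Case (i):} $\tau\to0$ along a subsequence. Let $\mu=|\mathcal M(|\tau|)|$. By \eqref{lower}, the functions $\mathcal M(|\tau|Y)/\mu$ stay bounded in the span of $Y^{-3}$ and $Y^{-3-s}$ (of $Y^{-3}$ and $Y^{-3}\log Y$ if $s=0$). Let $m(Y)$ be a limit point; then $|m(1)|=1$.

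By \eqref{H}, $\tau^2H_j(|\tau|Y)\to0$ as a distribution on $Y>0$. Also $\tau^2\mu\gg1$. Dividing by $\tau^2\mu$ and passing to the limit, we obtain $m(Y-i)=m(Y+i)$. Thus $m$ has period $2i$ in the right half-plane. It also tends to $0$ along vertical lines, so $m=0$. This is a contradiction.

\smallskip
\noindent\textbf{Case (ii):} $|\tau|$ is bounded below, so that $t$ is badly approximable. The $H_j$ are locally bounded in $\Re h>0$, and by \eqref{H} they tend to $0$ as distributions on $h>0$. By Montel's theorem they tend to $0$ locally uniformly in $\Re h>0$. Evaluate $H_j$ at $h+i\tau$, and put $\theta=t+\epsilon$. Uniformly for $h$ in compact subsets of $(0,\infty)$, we get
\begin{equation}\label{mirror}
q^{-s-5}\mathcal G(-\theta,h/q^2)=\mathcal M(h)+O(h^{-1/2})+o(1),
\end{equation}
where the implied constant depends only on $s$.

Let $C$ be a large constant, and let $P/Q$ and $P'/Q'$ be the consecutive convergents of $\theta$ with $Q\le Cq<Q'$. Suppose that $Q'/q$ is bounded along a subsequence, and take $h=(q/Q')^2<C^{-2}$. By \eqref{major} at $-P'/Q'$, the left side of \eqref{mirror} is $O(h^{-(\sigma+5)/2})$, again with a constant depending only on $s$. For large $C$ this contradicts \eqref{lower}. Hence $Q'/q\to\infty$, and $\theta-P/Q=o(1/(qQ))$.

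Since $|\theta-p/q|=2|\epsilon|\gg q^{-2}$, we have $P/Q\ne p/q$ for large $j$. Therefore $1/(qQ)\le2q^{-2}+o(1/(qQ))$. Along a subsequence, then, $Q/q\to\rho\in[\frac12,C]$. Comparing \eqref{major} at $-P/Q$ with \eqref{mirror} gives
\[
\rho^{s+5}\mathcal M(\rho^2h)-\mathcal M(h)=O(h^{-1/2})\qquad(h>0).
\]
If $s\neq0$, letting $h\to0$ shows that
\[
\zeta(1-s)(\rho^{s-1}-1)=\zeta(1+s)(\rho^{-s-1}-1)=0 .
\]
The first equation gives $\rho=1$ if $\sigma\le0$, and the second does so if $\sigma>0$. If $s=0$, the coefficient of $h^{-3}\log h$ gives $\rho=1$. But then
\[
(q+Q)t-(p+P)=(q-Q)\epsilon+(Q\theta-P)=o\Big(\frac1{q+Q}\Big),
\]
which is impossible for a badly approximable $t$. Theorem \ref{second} is proved. \qed

\end{document}
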